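\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}{Definition}[section]
\newtheorem*{Example}{Example}
\renewcommand{\qedsymbol}{\textbf{qed}}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\Ab}{\overline{\mathcal A}}
\newcommand{\LG}{\mathbf G}
\newcommand{\R}{\mathbb R}
\newcommand{\alg}{\mathfrak A}
\newcommand{\algdiff}{\mathfrak A_{\mathrm{Diff}}}
\newcommand{\algauto}{\mathfrak A_{\mathrm{Auto}}}
\newcommand{\hilb}{\mathfrak H}
\newcommand{\bound}{\mathcal B}
\newcommand{\Diffeo}{\mathcal D}
\newcommand{\Gauge}{\mathcal E}
\newcommand{\Surf}{\mathcal S}
\newcommand{\Unit}{\mathcal U}
\newcommand{\one}{\mathbf 1}
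\newcommand{\Bb}{\overline B}

\begin{document}
\title{A Short Proof of the Uniqueness Theorem\\
for the Weyl Algebra of Quantum Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fleischhack's uniqueness theorem is given a short and elementary proof. The
theorem concerns the $C^\ast$-algebra generated on the Ashtekar-Lewandowski
Hilbert space by continuous functions, exponentiated fluxes, diffeomorphisms
and gauge transforms. It is shown that a representation of this algebra with a
cyclic invariant vector is the fundamental one. The only geometric input is
that one half of a hyperbolic ball fits into the ball three times. Neither
regularity nor naturality of the representation is needed. Moreover, the
manifold may be two-dimensional, and the surfaces, which may carry arbitrary
labels, only have to be relatively compact.
\end{abstract}

\section{Introduction}
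A quantum theory is not fixed by its algebra of basic variables alone; a
representation has to be selected as well. In loop quantum gravity, the basic
variables are parallel transports along paths and fluxes through surfaces. They
are usually represented on the $L_2$ space of the Ashtekar-Lewandowski measure
$\mu_0$ \cite{AL1,AL2}. The main argument for this fundamental representation
$\pi_0$ is that diffeomorphism invariance leaves no other choice. One would
therefore like to have a transparent reason for this rigidity.

\subsection{Earlier Results}
After first steps by Sahlmann \cite{Sa}, Oko\l\'ow and Lewandowski \cite{OL},
and Sahlmann and Thiemann \cite{ST}, two uniqueness theorems were established.
Lewandowski, Oko\l\'ow, Sahlmann and Thiemann \cite{LOST} treated the
holonomy-flux $\ast$-algebra. Fleischhack \cite[Theorem~7.14]{Fl} treated the
Weyl algebra $\alg$, where the fluxes are exponentiated. He enlarged $\alg$ by
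the diffeomorphisms and gauge transforms to a $C^\ast$-algebra $\algauto$ of
operators on the $L_2$ space. He then proved that a regular and natural
representation of $\algauto$ is equivalent to $\pi_0$ if it has an invariant
vector that is cyclic for $\alg$. That proof, also reviewed in \cite{Fl2}, is
the only one we know of.

\subsection{Achievements of the Present Paper}
We give a new proof of Fleischhack's theorem (Corollary \ref{corr:original}).
From \cite{Fl} we take definitions only. Besides the standard construction of
$\mu_0$, we need just textbook facts, namely the theorems of Peter-Weyl,
Stone-Weierstra\ss{} and Hahn-Banach. Several hypotheses are never used, so the
resulting Theorem \ref{thm:main} is stronger than the original:
\begin{itemize}
\item Regularity and naturality can both be dropped. For representations of
$\algauto$, this answers the two questions that close \cite{Fl}.
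\item Dimension two is included, as was expected in \cite{Fl}.
\item The surfaces need no triangulation, and their labels need not be constant.
\end{itemize}

\subsection{Idea of the Proof}
An invariant vector defines a state on $\algauto$. We extend it to all bounded
operators on the $L_2$ space, and the extension is automatically diffeomorphism
invariant. Now we may ask for the probability that the graph of a spin network
meets a given coordinate ball. We distribute this probability over the closed
ball, in a way that respects hyperbolic isometries. Each half of the ball has
three disjoint images under a hyperbolic rotation, and this rotation extends to
a diffeomorphism. So the probability is at most two thirds of itself, hence
zero. By compactness, the state sees no graph that meets a given surface or a
given spin network. This determines it.

\subsection{Comparison with Earlier Work}
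The proof in \cite{Fl} has two stages. The measure $\mu_0$ is identified first,
using regularity, winding diffeomorphisms and estimates involving Casimir
operators. Then the Weyl operators are shown to fix the cyclic vector, using
naturality, triangulations, the equivalence of simplices and balls, and separate
arguments for balls of different dimensions. Here, both stages are replaced by
Proposition \ref{prop:null}. Of the diffeomorphisms in \cite{Fl}, only the local
rotations remain. In return, we make essential use of the hypothesis that the
operator algebra $\algauto$ itself is represented; see Subsection
\ref{subsect:disc}.

The ingredients have well-known ancestors. Conjugation invariant states on all
bounded operators are the subject of Bekka's theory of amenable representations
\cite{Be}. The passage from a non-amenable action on an index set to a spectral
gap on the associated product space is familiar from generalized Bernoulli
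shifts, see Kechris and Tsankov \cite{KT}. Playing off a half against a third
goes back to Hausdorff \cite{Ha}, and its hyperbolic version to Mycielski and
Wagon \cite{MW}. A related property of $\mu_0$, its ergodicity under
diffeomorphisms, is due to Mour\~ao, Thiemann and Velhinho \cite{MTV}. We are
not aware of an earlier use of non-amenability in the uniqueness problem.

\subsection{Structure of the Article}
Section \ref{sect:general} contains two standard lemmata on states. Section
\ref{sect:background} recalls the Hilbert space, and Section \ref{sect:weyl} the
algebras. The geometry of a ball is dealt with in Section \ref{sect:ball}. The
theorem is proven and discussed in Section \ref{sect:repr}.

\section{General Setting}
\label{sect:general}
We will use the Hahn-Banach theorem in the following form
\cite[Proposition~2.3.24]{BR}: every state on a $C^\ast$-subalgebra of a
$C^\ast$-algebra extends to a state on the whole algebra.

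\begin{Lemma}
\label{lem:cs}
Let $\omega$ be a state on a unital $C^\ast$-algebra.
\begin{enumerate}
\item If $u$ is unitary and $\omega(u)=1$, then
$\omega(ua)=\omega(a)=\omega(au)$ for all $a$. In particular, these unitaries
form a group, and $\omega(uau^\ast)=\omega(a)$.
\item If $p$ is a projector and $\omega(p)=1$, then $\omega(a)=\omega(pap)$ for
all $a$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For $c=\one-u$, as well as for $c=\one-p$, we have
$\omega(c^\ast c)=\omega(cc^\ast)=0$. The Cauchy-Schwarz inequality gives
$\omega(ac)=\omega(ca)=0$ for all $a$.
\end{proof}

Let $X$ be a compact Hausdorff space with a regular Borel probability measure
$\mu$. Let $\Unit$ be a set of unitaries on $L_2(X,\mu)$ that are pull-backs of
$\mu$-preserving homeomorphisms. We write $\alg(\Unit,\mu)$ for the
$C^\ast$-subalgebra of $\bound(L_2(X,\mu))$ generated by $\Unit$ and by the
multiplication operators $f\in C(X)$. Its identical representation $\pi_0$ is
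called \df{fundamental}.

\begin{Lemma}
\label{lem:gns}
Let $\pi$ be a representation of $\alg(\Unit,\mu)$ with cyclic unit vector
$\Omega$, and set $\omega(a):=\langle\Omega,\pi(a)\Omega\rangle$. Assume
$\omega(u)=1$ for all $u\in\Unit$ and $\omega(f)=\int f\,\mathrm d\mu$ for all
$f\in C(X)$.

Then $\pi$ is unitarily equivalent to $\pi_0$.
\end{Lemma}
\begin{proof}
The group generated by $\Unit$ normalizes $C(X)$. Hence the products $fu$, with
$u$ in this group, span a dense subalgebra. By Lemma \ref{lem:cs}, we have
$\omega(fu)=\omega(f)=\langle\one,fu\one\rangle$. Consequently,
$\omega(a)=\langle\one,a\one\rangle$ for all $a$, so
$a\one\longmapsto\pi(a)\Omega$ is well defined and isometric. Since $\one$ and
$\Omega$ are cyclic, this map extends to a unitary intertwiner.
\end{proof}

\section{Quantum Geometric Background}
\label{sect:background}
\subsection{Quantum Geometric Hilbert Space}
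Let $M$ be an analytic manifold of dimension $n\geq2$, and let $\LG$ be a
connected compact Lie group. An \df{edge} is an analytic embedding of $[0,1]$
into $M$, and a \df{path} is a finite product of edges. Up to parametrization
and retracings, the paths form a groupoid $\mathcal P$. A \df{graph} is a
finite, possibly empty set of edges that meet at most in their end points. The
space of generalized connections is $\Ab:=\mathrm{Hom}(\mathcal P,\LG)$ with the
topology of pointwise convergence. It is compact Hausdorff. Evaluation at a path
$\gamma$ is denoted by $h_\gamma:\Ab\longrightarrow\LG$. The theory rests on two
standard facts \cite{AL1,AL2,Ba}:
\begin{itemize}
\item Finitely many paths can always be subdivided such that the pieces are, up
to parametrization and orientation, edges of a single graph.
\item There is a unique regular Borel probability measure $\mu_0$ on $\Ab$ such
that, for every graph, the $h_e$ belonging to its edges are independent and Haar
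distributed.
\end{itemize}
We set $\hilb_0:=L_2(\Ab,\mu_0)$. A (gauge-variant) \df{spin network function}
on a graph is a product
\[
T=\prod_e\phi_e(h_e)^{i_e}_{j_e}
\]
over all its edges, where each factor is a matrix element of a nontrivial
irreducible unitary representation $\phi_e$ of $\LG$. The empty graph gives
$T=\one$. By the theorems of Peter-Weyl and Stone-Weierstra\ss, these functions
span a dense subspace of $C(\Ab)$, hence of $\hilb_0$.

\subsection{Weyl Operators, Diffeomorphisms and Gauge Transforms}
Three kinds of transformations of $\Ab$ are considered in \cite{Fl}.
\begin{itemize}
\item Let $S\subseteq M$ be a \df{quasi-surface}. This means that each path
splits into finitely many pieces whose interior is contained in $S$ (internal
pieces) or disjoint from $S$ (external pieces). Let $\sigma$ be an
\df{intersection function}: it assigns to each path an integer that depends only
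on the initial germ of the path and vanishes unless the path starts in $S$. Let
$d:M\longrightarrow\LG$ be any function, the \df{label}. Keep $h_\gamma$ for
internal $\gamma$, and substitute
\[
h_\gamma\longmapsto
d(\gamma(0))^{\sigma(\gamma)}\:h_\gamma\:d(\gamma(1))^{-\sigma(\gamma^{-1})}
\]
for external $\gamma$. This defines the \df{Weyl operator} $w^{S,\sigma}_d$.
\item By a \df{diffeomorphism} we mean any homeomorphism $\varphi$ of $M$ such
that $\varphi$ and $\varphi^{-1}$ map paths to paths. This includes the
stratified analytic diffeomorphisms admitted in \cite{Fl}. The substitution
$h_\gamma\longmapsto h_{\varphi\circ\gamma}$ defines $\alpha_\varphi$, and
$\varphi\longmapsto\alpha_\varphi$ is a group homomorphism.
\item A \df{gauge transform} is any function $g:M\longrightarrow\LG$. The
substitution $h_\gamma\longmapsto g(\gamma(0))^{-1}h_\gamma\,g(\gamma(1))$
defines $\beta_g$.
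\end{itemize}
On a sufficiently fine graph, each substitution either translates the $h_e$ from
the left and the right, or replaces them by the variables of another graph. The
inverses belong to $d^{-1}$, $\varphi^{-1}$ and $g^{-1}$. So all these operators
are pull-backs of $\mu_0$-preserving homeomorphisms.

\subsection{Decomposition by Carriers}
\begin{Definition}
A set $\Gamma\subseteq M$ is called a \df{carrier} iff it is the image of a
graph. We write $\hilb_\Gamma\subseteq\hilb_0$ for the closed span of the spin
network functions on all graphs with image $\Gamma$, and $P_\Gamma$ for the
orthogonal projector onto $\hilb_\Gamma$.
\end{Definition}
The following is a version of the usual spin network decomposition \cite{Ba}.

\begin{Lemma}
\label{lem:carrier}
Let $\Gamma$ and $\Gamma'$ denote carriers.
\begin{enumerate}
\item $\hilb_0$ is the orthogonal sum of all the $\hilb_\Gamma$.
\item $\alpha_\varphi P_\Gamma\alpha_\varphi^\ast=P_{\varphi(\Gamma)}$ for every
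diffeomorphism $\varphi$.
\item $w^{S,\sigma}_d$ is the identity on $\hilb_\Gamma$ if
$\Gamma\cap S=\varnothing$.
\item $T\hilb_{\Gamma'}\subseteq\hilb_{\Gamma\cup\Gamma'}$ if $T$ is a spin
network function with carrier $\Gamma$ and $\Gamma\cap\Gamma'=\varnothing$.
\end{enumerate}
\end{Lemma}
\begin{proof}
1. Let $T$ and $T'$ be spin network functions with different carriers, say
$\Gamma\not\subseteq\Gamma'$. A common subdivision of their graphs has an edge
$e$ that occurs exactly once in the graph of $T$ and not in that of $T'$. With
the other variables fixed, $\overline{T'}\,T$ is a linear combination of matrix
elements of a nontrivial irreducible representation, evaluated at $h_e$. Its
Haar integral vanishes, so $T\perp T'$. The sum is all of $\hilb_0$ by density.

2. Let $T$ have carrier $\Gamma$. Cut each of the paths $\varphi\circ e$ into
edges and multiply out the matrices. This writes $\alpha_\varphi T$ as a sum of
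spin network functions with carrier $\varphi(\Gamma)$. Hence
$\alpha_\varphi\hilb_\Gamma\subseteq\hilb_{\varphi(\Gamma)}$, and equality
follows using $\varphi^{-1}$.

3. The Weyl operator does not change $h_e$ if $e$ misses $S$.

4. The product of spin network functions on disjoint graphs is a spin network
function on their union.
\end{proof}

For $K\subseteq M$, the projector onto the carriers that meet $K$ is denoted by
\[
Q_K:=\sum_{\Gamma\cap K\neq\varnothing}P_\Gamma .
\]

\section{Weyl Algebra of Quantum Geometry}
\label{sect:weyl}
\subsection{Weyl Algebra}
Besides $M$ and $\LG$, the \df{structure data} comprise a set $\Surf$ of
quasi-surfaces, sets of admitted intersection functions and labels for each
$S\in\Surf$, a set $\Diffeo$ of diffeomorphisms, and a set $\Gauge$ of gauge
transforms.

\begin{Definition}
The \df{Weyl algebra} $\alg$ is the $C^\ast$-subalgebra of $\bound(\hilb_0)$
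generated by $C(\Ab)$ and the admitted Weyl operators. Adding the generators
$\alpha_\varphi$ with $\varphi\in\Diffeo$ gives
$\algdiff\subseteq\bound(\hilb_0)$. Adding also the $\beta_g$ with $g\in\Gauge$
gives $\algauto\subseteq\bound(\hilb_0)$.

Given a representation $\pi$ of $\algauto$, a vector is called \df{invariant}
iff it is fixed by $\pi(\alpha_\varphi)$ and $\pi(\beta_g)$ for all
$\varphi\in\Diffeo$ and $g\in\Gauge$.
\end{Definition}
These are the algebras of \cite[Subsection~4.2]{Fl}.

\subsection{Structure Data}
\label{subsect:data}
Let $B$ be the open unit ball in $\R^n$. Let $R_\theta$ rotate the
$(x_1,x_2)$-plane by the angle $\theta$, fixing the other coordinates, and set
$R:=R_{2\pi/3}$.

\begin{Definition}
Structure data are called \df{sufficient} iff
\begin{itemize}
\item[(C)] every $S\in\Surf$ has compact closure, and
\item[(R)] for every analytic chart $\kappa$ whose image contains $\Bb$, the
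group generated by $\Diffeo$ contains some $\varphi$ with
$\kappa\circ\varphi\circ\kappa^{-1}=R$ on $\Bb$.
\end{itemize}
\end{Definition}

The theorem in \cite{Fl} is stated for \emph{optimal} data
\cite[Definition~7.1]{Fl}. These are sufficient, because both conditions are
contained in that definition:
\begin{itemize}
\item Each $S\in\Surf$ is required there to be, up to a diffeomorphism, a set
with a finite wide triangulation. Such a set is a finite union of simplices with
compact closures. This gives (C).
\item $\Diffeo$ is required there to contain the two types of maps described in
\cite[Subsection~6.4]{Fl}. The second type includes the \df{local rotations}
\[
x\longmapsto R_{\theta a(|x|)}\,x ,
\]
written in a chart and extended to $M$ by the identity.%
\footnote{See \cite[Subsection~6.4.1 and 6.4.2]{Fl} for the two types, and the
first case in the proof of Proposition 6.22 there for the rotations. The chart
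is any chart in which some edge is a straight line through the origin. Every
chart around the origin qualifies: take a piece of its first axis as the edge.
We refer to this passage only to read off which maps belong to $\Diffeo$ by
hypothesis.}
Here, $a$ equals $1$ on $[0,1]$, decreases linearly on a short interval
$[1,1+\varepsilon]$, and vanishes afterwards. The angle $\theta=2\pi/3$ gives
(R).
\end{itemize}
In particular, (R) holds for the standard choice, where $\Diffeo$ consists of
all stratified analytic diffeomorphisms.

\section{Rotations of a Ball}
\label{sect:ball}
\subsection{Halves and Thirds}
We regard $B$ as the Klein model of hyperbolic space. That is, $B$ carries the
metric pulled back from the unit hyperboloid in Minkowski space by
$x\longmapsto(1,x)/\sqrt{1-|x|^2}$. The Lorentz boosts with velocities
$\pm\frac35$ along the first axis then read
\[
b_\pm(x):=\frac{(5x_1\pm3,\:4x_2,\:\ldots,\:4x_n)}{5\pm3x_1}.
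\]
They are mutually inverse analytic diffeomorphisms between the half-spaces
$\{5\pm3x_1>0\}$, both of which contain $\Bb$. Like $R$, they preserve $B$ and
$\partial B$ and are hyperbolic isometries of $B$. We set
\[
r_\pm:=b_\pm^{-1}\circ R\circ b_\pm:\Bb\longrightarrow\Bb
\qquad\text{and}\qquad
E_\pm:=\{x\in\Bb\mid\pm x_1\geq0\}.
\]

\begin{Lemma}
\label{lem:thirds}
For either sign, the sets $E_\pm$, $r_\pm(E_\pm)$ and $r_\pm^2(E_\pm)$ are
mutually disjoint.
\end{Lemma}
\begin{proof}
We have $b_\pm(E_\pm)=\{x\in\Bb\mid\pm x_1\geq\frac35\}$. Therefore $b_\pm$ maps
the three sets to the caps $\{x\in\Bb\mid x\cdot v_k\geq\frac35\}$, where
$v_k:=\pm R^k(1,0,\ldots,0)$ for $k=0,1,2$. For $k\neq l$, the sum $v_k+v_l$ is
a unit vector. A point in two caps would thus satisfy
$\frac65\leq x\cdot(v_k+v_l)\leq1$.
\end{proof}

\subsection{Measures Attached to Carriers}
Fix an analytic chart whose image contains $\Bb$, and use it to view $\Bb$ as a
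subset of $M$.

\begin{Lemma}
\label{lem:measure}
One can assign to each carrier $\Gamma$ a Borel measure $\nu_\Gamma$ on $\Bb$,
such that
\begin{enumerate}
\item $\nu_\Gamma(\Bb)=1$ if $\Gamma$ meets $B$, and $\nu_\Gamma=0$ otherwise;
\item $\nu_{\varphi(\Gamma)}(\varphi(E))=\nu_\Gamma(E)$ for all Borel sets
$E\subseteq\Bb$ and all diffeomorphisms $\varphi$ that restrict to a hyperbolic
isometry of $B$ onto itself.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\Gamma$ meet $B$, and let $F:=\overline{\Gamma\cap B}\cap\partial B$ be the
set of its exit points.

We first show that $F$ is finite. For an edge $e$, consider the compact set
$Z:=e^{-1}(\partial B)$. Near each of its points, $Z$ is the zero set of the
analytic function $|e(t)|^2-1$. By the identity theorem, the closed set of
accumulation points of $Z$ is also open in $[0,1]$. So $Z$ is finite, or else
$e$ lies in $\partial B$ and does not contribute to $\Gamma\cap B$. Since
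$\Gamma$ is a finite union of edges, $F$ is finite.
\begin{itemize}
\item If $F\neq\varnothing$, let $\nu_\Gamma$ be the normalized counting measure
on $F$.
\item If $F=\varnothing$, each edge in $\Gamma$ that meets $B$ stays in $B$. So
$\Gamma\cap B$ is a finite union of edges in $B$, and its hyperbolic length is
finite and positive. Let $\nu_\Gamma$ be the normalized hyperbolic length
measure on $\Gamma\cap B$.
\end{itemize}
A map $\varphi$ as in the second assertion sends $\Gamma\cap B$ to
$\varphi(\Gamma)\cap B$. It maps exit points bijectively to exit points and
preserves hyperbolic length. This gives the assertion.
\end{proof}

\section{Representations of the Weyl Algebra}
\label{sect:repr}
\subsection{Local Absence of Graphs}
\begin{Proposition}
\label{prop:null}
Assume (R). Let $\omega$ be a state on $\bound(\hilb_0)$ with
$\omega(\alpha_\varphi)=1$ for all $\varphi\in\Diffeo$.

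Then $\omega(Q_K)=0$ for every compact $K\subseteq M$.
\end{Proposition}
\begin{proof}
Let $\kappa$ be an analytic chart whose image contains $\Bb$, and again view
$\Bb$ as a subset of $M$. Applying (R) to the two charts $b_\pm\circ\kappa$, we
get $\varphi_\pm$ in the group generated by $\Diffeo$ with $\varphi_\pm=r_\pm$
on $\Bb$. For Borel sets $E\subseteq\Bb$, define
\[
N(E):=\sum_\Gamma\nu_\Gamma(E)\,P_\Gamma
\qquad\text{and}\qquad
m(E):=\omega(N(E)).
\]
Here, $N(E)$ is the operator that acts on $\hilb_\Gamma$ as the scalar
$\nu_\Gamma(E)\in[0,1]$. Thus $m$ is nonnegative and finitely additive, with
$m(\Bb)=\omega(Q_B)\leq1$. Lemmata \ref{lem:carrier} and \ref{lem:measure} give
\[
\alpha_{\varphi_\pm}N(E)\,\alpha_{\varphi_\pm}^\ast
=\sum_\Gamma\nu_{\varphi_\pm(\Gamma)}(r_\pm(E))\,P_{\varphi_\pm(\Gamma)}
=N(r_\pm(E)).
\]
By Lemma \ref{lem:cs}, $m$ is therefore invariant under $r_+$ and $r_-$. Now
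Lemma \ref{lem:thirds} yields $3\,m(E_\pm)\leq m(\Bb)$, whence
\[
m(\Bb)\;\leq\;m(E_+)+m(E_-)\;\leq\;\tfrac23\,m(\Bb).
\]
This shows $\omega(Q_B)=0$.

Finally, cover $K$ by finitely many such open coordinate balls $B_i$. Every
carrier that meets $K$ meets one of them, so $0\leq Q_K\leq\sum_iQ_{B_i}$.
\end{proof}

\subsection{Classification}
\begin{Theorem}
\label{thm:main}
Let sufficient structure data be given, with $\dim M\geq2$. Let $\pi$ be a
representation of $\algauto$ having a cyclic and invariant unit vector $\Omega$.

Then $\pi$ is unitarily equivalent to the fundamental representation.
\end{Theorem}
\begin{proof}
Extend the state $a\longmapsto\langle\Omega,\pi(a)\Omega\rangle$ from $\algauto$
to a state $\omega$ on $\bound(\hilb_0)$. We check the assumptions of Lemma
\ref{lem:gns}.
\begin{itemize}
\item By invariance, $\omega(\alpha_\varphi)=\omega(\beta_g)=1$ for all
$\varphi\in\Diffeo$ and $g\in\Gauge$. Hence, by Proposition \ref{prop:null} and
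Lemma \ref{lem:cs}, the projector $p_K:=\one-Q_K$ satisfies
\[
\omega(p_K)=1\qquad\text{and}\qquad\omega(a)=\omega(p_K\,a\,p_K)
\]
for all compact $K\subseteq M$ and all $a\in\bound(\hilb_0)$.
\item Let $w$ be a Weyl operator for $S\in\Surf$, and take $K:=\overline S$,
which is compact by (C). By the third part of Lemma \ref{lem:carrier}, we have
$wp_K=p_K$. So $\omega(w)=\omega(p_K)=1$.
\item Let $T$ be a spin network function with nonempty carrier $K$. By the
fourth part of Lemma \ref{lem:carrier}, $T$ maps the range of $p_K$ into that of
$Q_K$. So $p_KTp_K=0$, and $\omega(T)=0$. By the first part, we also have
$\int T\,\mathrm d\mu_0=\langle\one,T\rangle=0$. Together with $\one$, these $T$
span a dense subspace of $C(\Ab)$. Therefore $\omega(f)=\int f\,\mathrm d\mu_0$
for all $f\in C(\Ab)$.\qedhere
\end{itemize}
\end{proof}

\begin{Corollary}[Fleischhack {\cite[Theorem~7.14]{Fl}}]
\label{corr:original}
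Consider optimal enlarged structure data and a representation $\pi''$ of
$\algauto$ whose restrictions to $\alg$ and $\algdiff$ are regular and
$\Diffeo$-natural, respectively. Suppose that some nonzero invariant vector is
cyclic for $\pi''(\alg)$.

Then $\pi''$ and the fundamental representation of $\algauto$ are unitarily
equivalent.
\end{Corollary}
\begin{proof}
Optimal data are sufficient (Subsection \ref{subsect:data}), and a vector that
is cyclic for $\alg$ is cyclic for $\algauto$. Normalize it and apply Theorem
\ref{thm:main}. The other hypotheses are not needed, which is why we have not
recalled their definitions.
\end{proof}

\subsection{Discussion}
\label{subsect:disc}
\subsubsection{Structure Data}
For trivial $\Gauge$, Theorem \ref{thm:main} is a statement about $\algdiff$.
Of a Weyl operator, the proof uses only that it is a measure preserving
pull-back that leaves the parallel transports outside some compact set
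unchanged. This is why orientations, labels and the shape of the surfaces never
enter. For compact $M$, condition (C) is void.

\subsubsection{The Role of the Algebra}
Both in \cite{Fl,Fl2} and here, the diffeomorphisms are elements of a
$C^\ast$-subalgebra of $\bound(\hilb_0)$, and this algebra is represented. That
hypothesis allowed us to extend the state. One could ask for less, namely for a
representation of $\alg$ in which the diffeomorphisms are merely implemented by
some unitaries. Our proof makes no claim about this different problem, for which
the methods of \cite{Fl} keep their interest. Nor does it apply to the unbounded
fluxes of \cite{LOST}. Indeed, under the weaker hypothesis some further
assumption is necessary, as is shown by a variant of the flat vacuum of
\cite{DG,DL}.

\begin{Example}
Take optimal data with $\LG=U(1)$. Then $\Ab$ is a compact abelian group with
Haar measure $\mu_0$, and every product $w$ of Weyl operators and their inverses
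is a translation. Let $\psi_V$ be the $L_2$-normalized characteristic function
of an open neighbourhood $V$ of the trivial connection $A_0$. As $V$ shrinks,
$\langle\psi_V,fw\,\psi_V\rangle$ tends to $f(A_0)$ for $w=\one$, and to $0$
otherwise. So these vector states converge to a state on $\alg$ that is
invariant under conjugation by each $\alpha_\varphi$. In its GNS representation,
the diffeomorphisms are implemented by unitaries fixing the cyclic vector. This
vector is a joint eigenvector of $C(\Ab)$. Since $\mu_0$ has no atoms, the
representation is not equivalent to $\pi_0$.
\end{Example}

\end{document}
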